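\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\Bq}{\mathcal B_{q,\lambda}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Remark}{\medskip\noindent{\it Remark.}\quad}

\title{Elliptic algebras $U_{q,p}(\g)$ and $\Bq(\g)$:\\
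half currents from the quasi-Hopf twistor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jimbo, Konno, Odake and Shiraishi built an $L$ operator for $U_{q,p}(\slth)$
out of half currents and showed that it obeys the dynamical $RLL$ relation.
They conjectured that, after a base change, it is the $L$ operator of the
quasi-Hopf algebra $\Bq(\slth)$. We prove this at every level. The base change
is an explicit infinite product of dynamical Weyl group operators. The proof
applies to every affine Lie algebra, twisted or not: after this gauge
transformation, the universal dynamical $R$ matrix has a Gau{\ss} decomposition
in terms of elliptic currents. The universal gauge transformation is unique up
to trivial ones, and it acts by rational functions on highest weight modules.
\end{abstract}

\section{Introduction}

\subsection{Two constructions of the $L$ operator}

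Elliptic quantum groups of face type describe the symmetry of solid-on-solid
lattice models. They can be obtained from a quantum affine algebra $U=U_q(\g)$
in two ways.

The first way is to twist the coproduct by an element $F(\la)$
\cite{Fron,JKOS1,ABRR}. This gives the quasi-Hopf algebra $\Bq(\g)$ and its
universal dynamical $R$ matrix $\cR(\la)$. Evaluating one component of
$\cR(\la)$ in a finite dimensional module, one gets an operator $L(z,\la)$.
The structural identities are automatic in this approach. However, $F(\la)$ is
an infinite product of universal $R$ matrices, which is hard to evaluate on a
highest weight module.

The second way is to deform the Drinfeld currents. It leads to the algebra
$U_{q,p}(\g)$ \cite{Konno,JKOS}, which is well suited to free field
computations. For $\g=\slth$, Jimbo, Konno, Odake and Shiraishi arranged
`half currents' into a $2\times2$ matrix $L^+(u,s)$ and proved the dynamical
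$RLL$ relation for it \cite[Proposition 4.5]{JKOS}. At the beginning of
\cite[Section 4]{JKOS} they conjectured that $L^+(u,s)$ and $L(z,\la)$ agree up
to a base change. They checked this in the classical limit.

\subsection{Later developments}

Kojima and Konno extended the half current construction to
$\widehat{\mathfrak{sl}}_N$ and $A^{(2)}_2$ \cite{KK1,KK2}. Konno proved that
$U_{q,p}(\widehat{\mathfrak{gl}}_N)$ is isomorphic to the algebra defined by
the $RLL$ relation \cite{Konno18}. Konno and Oshima treated $B^{(1)}_N$,
assuming that the $L$ operator exists \cite{KO}. These works compare
commutation relations. To our knowledge, none of them identifies the operator
made of currents with the image of $\cR(\la)$ or determines the base change,
even for $\slth$.

Our solution combines two known ideas. One is the dynamical Weyl group of
Tarasov, Varchenko and Etingof \cite{TV,EV}. The other, due to Khoroshkin and
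Tolstoy \cite{KT2}, is to reach the Drinfeld coproduct along an infinite
reduced word. Section \ref{sec:compare} says more about the relation to these
works.

\subsection{Outline of the results}

Let $\g$ be any affine Lie algebra. To each positive real root $\beta$ we
attach a basic hypergeometric series $g_\beta(\la)$ in the root vectors. Let
$G(\la)$ be the ordered product of the $g_\beta(\la)$ over the roots whose
classical part is positive. The main result, Theorem \ref{thm:main}, is the
factorization
\[
G^{(2)}(\la)\,G^{(1)}(\la+h^{(2)})\;\cR(\la)\;
G^{(2)}(\la+h^{(1)})^{-1}G^{(1)}(\la)^{-1}=\cR_+\,\cK\,\cR_- .
\]
Here $\cK$ is an explicit exponential in the Heisenberg generators. The factors
$\cR_\pm$ are unitriangular, they are built from the elliptic currents $e_i(z)$,
$f_i(z)$ and the Cartan elements, and their simple root components are the half
currents. The central element is not specialized. Thus every finite dimensional
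module of every affine type has an $L$ operator made of elliptic currents, and
this operator is gauge equivalent to the quasi-Hopf one.

For the two dimensional module of $\slth$ we recover $L^+(u,s)$ with all its
constants. This proves the conjecture (Theorem \ref{thm:sl2}). We also show
that $G(\la)$ is essentially unique (Proposition \ref{prop:unique}), and that
for $\slth$ the formal series $L(z,\la)$ converges on highest weight modules
(Proposition \ref{prop:conv}).

\subsection{Plan of the text}

Section 2 fixes the notation and states the results we quote. In Section 3 we
define $G(\la)$ and derive a difference equation for the transformed twistor.
Section 4 deduces the Gau{\ss} decomposition, and Section 5 specializes it to
$\slth$. Section 6 contains comments and open problems. A computation in
$U_q(\slt)$ is placed in Appendix A.

\section{The $R$ matrix and the twistor}

\subsection{Notation}

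Let $\al_i$ ($i\in I=\{0\}\cup\bar I$) be the simple roots of $\g$, and let
$Q\supset Q_+$ be the root lattice and its positive cone. The nodes are
numbered so that the null root $\delta$ satisfies
$\delta-\al_0\in\bar Q=\bigoplus_{i\in\bar I}\Z\al_i$. Write $\bar\mu$ for the
projection of $\mu\in Q$ to $\bar Q$ along $\Z\delta$, and put
$\bar Q_+=\bar Q\cap Q_+$. The numbers $(\al_i,\al_i)/2$ are taken to be
coprime positive integers. We set $q_\beta=q^{(\beta,\beta)/2}$,
$q_i=q_{\al_i}$, $[n]=(q^n-q^{-n})/(q-q^{-1})$ and
$(a;p)_k=\prod_{j=0}^{k-1}(1-ap^j)$.

Let $U=\bigoplus_{\mu\in Q}U_\mu$ be the quantum affine algebra over $\C(q)$,
with generators $e_i,f_i$ ($i\in I$) and $t_\mu$ ($\mu\in Q$). With
$t_i=t_{\al_i}$, the coproduct is
\[
\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad
\Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i,\qquad
\Delta t_\mu=t_\mu\otimes t_\mu .
\]
The subalgebras $U^+,U^-,U^0$ are generated by the $e_i$, the $f_i$ and the
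$t_\mu$. The element $\gamma=t_\delta=q^c$ is central, and we put
$\gamma_1=\gamma\otimes1$, $\gamma_2=1\otimes\gamma$.

Let $T$ be the canonical element of $\mathfrak h\otimes\mathfrak h$, so that
$q^T(u\otimes v)q^{-T}=ut_\nu\otimes t_\mu v$ for $u\in U_\mu$, $v\in U_\nu$.
We use the mutually inverse automorphisms of $U\otimes U$
\[
Y^\dagger=q^TY^{(21)}q^{-T},\qquad Y^\ddagger=q^{-T}Y^{(21)}q^{T}.
\]

The dynamical parameter enters through $w^\mu=q^{2(\la-\rho,\mu)}$. The
$w_i=w^{\al_i}$ are indeterminates, and $[[w]]$ means power series in them. The
shift $\la\to\la+h^{(k)}$ multiplies $w^\mu$ by $t_\mu^2$ placed in the $k$-th
tensor component. The elliptic nomes are
\[
p^*=w^\delta,\qquad p=p^*\gamma^2,\qquad p_1=p^*\gamma_1^2,\qquad
p_2=p^*\gamma_2^2 .
\]

Consider formal sums $Y=\sum_{\mu,\nu\in Q}w^\nu Y_{\mu,\nu}$ with
$Y_{\mu,\nu}\in U_\mu\otimes U$. We call $\mu$ the \emph{degree} and write
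$Y_{[\mu]}$ for the part of degree $\mu$. A bijection $\vp$ on formal sums is
defined by
\begin{equation}
\vp(w^\nu\,u\otimes v)=w^{\mu+\nu}\,t_\mu ut_\mu\otimes v\qquad(u\in U_\mu).
\end{equation}
It respects every product in which each component is a finite sum.

Put $\cA=(U\otimes U)[[w]]$. Let $\cA^\pm\supset\cA$ be the algebra of sums
with $\nu\in Q_+$ such that, for each $\nu$, the degrees lie in a translate of
$\pm Q_+$. Let $\cC\subset\cA^+$ be the subalgebra defined by
$\mu+\nu\in Q_+$. Elements of $\cC$ with $Y_{0,0}=1$ are invertible in $\cC$,
and $\vp:\cC\to\cA^-$ is a homomorphism. Finally, fix an injective additive map
$\ell:Q\to\mathbb R$ with all $\ell(\al_i)>0$.

\subsection{Previous results}\label{sec:prev}

\paragraph{Root vectors \cite{Beck,Da2,Lus}.}
Let $T_i$ be Lusztig's automorphisms, with $T_ie_i=-f_it_i$. There is an
infinite reduced word $i_1,i_2,\dots$ such that
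$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}$ runs once through the positive
real roots with $\bar\beta\in\bar Q_+$. Put
$\tau_j=T_{i_1}^{-1}\cdots T_{i_j}^{-1}$,
$e_{\beta_j}=\tau_{j-1}e_{i_j}\in U^+$ and
$f_{\beta_j}=\tau_{j-1}f_{i_j}\in U^-$. The other positive real roots have
$\bar\beta\in-\bar Q_+$. Their root vectors are defined by a second word and
the $T_i$. Set
\begin{equation}\label{omega}
\omega=\sum_{k\ge0}q^{k(k-1)/2}\frac{(q-q^{-1})^k}{[k]!}\,f^k\otimes e^k,
\end{equation}
and let $\omega_\beta$ be the result of the substitution
$(q,e,f)\to(q_\beta,e_\beta,f_\beta)$. By \cite[37.3.2]{Lus}, the coproduct
$\Delta_j=(\tau_j\otimes\tau_j)\Delta\tau_j^{-1}$ satisfies
\begin{equation}\label{Lusztig}
\Delta_j(u)=X_j\Delta(u)X_j^{-1},\qquad
X_j=\omega_{\beta_j}\cdots\omega_{\beta_1}.
\end{equation}

\paragraph{Drinfeld generators \cite{Beck,Da2,Da3}.}
For $n\in\Z$ let $I_n$ be the set of $i\in\bar I$ such that $\al_i+n\delta$ is
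a root. In the untwisted case $I_n=\bar I$. In terms of the generators of
\cite{Da3}, put $x^\pm_{i,n}=\gamma^nX^\pm_{i,n}$ and
$b_{i,n}=(q_i-q_i^{-1})H_{i,n}$. They vanish unless $i\in I_n$. With
$x_i^\pm(z)=\sum_nx^\pm_{i,n}z^{-n}$ we have, for $n>0$,
\begin{equation}\label{Drinfeld}
\begin{gathered}
{}[b_{i,n},b_{j,-n}]=C_{ij}(n)(\gamma^n-\gamma^{-n}),\\
[b_{i,n},x^+_j(z)]=C_{ij}(n)\gamma^{-n}z^nx_j^+(z),\qquad
[b_{i,-n},x^+_j(z)]=C_{ij}(n)z^{-n}x_j^+(z),\\
[b_{i,n},x^-_j(z)]=-C_{ij}(n)z^nx_j^-(z),\qquad
[b_{i,-n},x^-_j(z)]=-C_{ij}(n)\gamma^nz^{-n}x_j^-(z).
\end{gathered}
\end{equation}
All other pairs of $b$'s commute. The matrix $(C_{ij}(n))_{i,j\in I_n}$ is
symmetric and invertible, and $C_{ij}(n)=0$ for other indices. We set
$b^i_{\pm n}=\sum_j(C(n)^{-1})_{ij}b_{j,\pm n}$.

In the untwisted case
$C_{ij}(n)=(q^{n(\al_i,\al_j)}-q^{-n(\al_i,\al_j)})/n$. The $x_i^\pm(z)$ are
then the currents of \cite{JKOS}, whose bosons are given by
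$b_{i,n}=(q_i-q_i^{-1})a_{i,n}$ and
$b_{i,-n}=(q_i-q_i^{-1})\gamma^na_{i,-n}$ ($n>0$).

The link with the root vectors is
\begin{equation}\label{rootDr}
f_\beta\otimes e_\beta=
\begin{cases}
\gamma^nx^-_{i,-n}\otimes\gamma^{-n}x^+_{i,n}&(\beta=\al_i+n\delta,\ n\ge0),\\
t_ix^+_{i,-n}\otimes x^-_{i,n}t_i^{-1}&(\beta=-\al_i+n\delta,\ n\ge1).
\end{cases}
\end{equation}
Let $U_D^\pm$ be generated by $U^0$ and the $x^\pm_{i,n}$. If
$\pm\bar\beta\in\bar Q_+$, then $e_\beta\in U_D^\pm$ and $f_\beta\in U_D^\mp$.
Let $\widehat U_D^\pm$ be generated by $U_D^\pm$ and the $b_{i,\mp n}$ ($n>0$).
By the triangular decomposition it is free over $U^\pm_D$, and the monomials in
these $b$'s form a basis. For these facts see \cite[Sections 5 and 9]{Da3}.

\paragraph{The universal $R$ matrix \cite{KT1,Da1,Da2}.}
We use the $R$ matrix adopted in \cite{JKOS}. It is $\cR=q^T\Omega$, where
\begin{gather}
\Omega\,\Delta(u)=\Delta(u)^\ddagger\,\Omega\qquad(u\in U),\label{intertw}\\
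\Omega=\Omega_<\,\Omega_\im\,\Omega_>,\qquad
\Omega_>=\cdots\omega_{\beta_2}\omega_{\beta_1},\qquad
\Omega_\im=\exp\sum_{n>0}H_n .\label{product}
\end{gather}
Here $\Omega_<$ is an ordered product of the remaining $\omega_\beta$, and
\[
H_n=\sum_{i\in I_n}b_{i,-n}\otimes b^i_n,\qquad\text{so that}\qquad
H_n^\dagger=\gamma_1^{-n}\gamma_2^n\sum_{i\in I_n}b^i_n\otimes b_{i,-n}.
\]
For $n>0$ put
$\Delta_\infty b_{i,n}=b_{i,n}\otimes1+\gamma^n\otimes b_{i,n}$ and
$\Delta_\infty b_{i,-n}=b_{i,-n}\otimes\gamma^{-n}+1\otimes b_{i,-n}$. By
\cite[Section 7]{Da1} and \cite[Section 7]{Da2},
\begin{equation}\label{copb}
\Delta b_{i,\pm n}-\Delta_\infty b_{i,\pm n}\ \text{ has only degrees $\mu$
with }\ \bar\mu\in-\bar Q_+\setminus\{0\}.
\end{equation}

\paragraph{The twistor \cite{JKOS1}.}
In our notation the face type twistor is
\begin{equation}\label{twistor}
F(\la)=\cdots\vp^3(\Omega^\dagger)\,\vp^2(\Omega^\dagger)\,\vp(\Omega^\dagger)
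\in\cA\cap\cC .
\end{equation}
It satisfies the shifted cocycle condition
\begin{equation}\label{cocycle}
F^{(12)}(\la)\,(\Delta\otimes\id)F(\la)
=F^{(23)}(\la+h^{(1)})\,(\id\otimes\Delta)F(\la).
\end{equation}
The same holds for $U_q(\slt)$, with $\omega$ in place of $\Omega$. By
\eqref{cocycle}, $\cR(\la)=F^{(21)}(\la)\,\cR\,F(\la)^{-1}$ solves the
dynamical Yang--Baxter equation.

\section{The gauge transformation}

\subsection{Definition}

Let $Y(\la)\in U_0[[w]]$ be a series of weight zero with constant term $1$. Put
\[
\widehat Y=Y^{(1)}(\la)\,Y^{(2)}(\la+h^{(1)}),\qquad
F^Y=\widehat Y\,F\,\Delta(Y)^{-1},\qquad
\cR^Y=\widehat Y^{(21)}\,\cR(\la)\,\widehat Y^{-1}.
\]
Then $F^Y$ again satisfies \eqref{cocycle}, and
$\cR^Y=(F^Y)^{(21)}\cR\,(F^Y)^{-1}$. We also have $(F^Y)^{Y'}=F^{Y'Y}$ and
$\vp(\widehat Y)=\widehat Y$.

\begin{dfn}[Gauge transformation]
In $U_q(\slt)[[w]]$ set
\begin{equation}\label{gdef}
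g(w)=\sum_{k\ge0}
\frac{q^{k(k-1)/2}(q-q^{-1})^k\,(wt)^k}{[k]!\,(q^2wt^2;q^2)_k}\;f^ke^k .
\end{equation}
Define $g_\beta$ by the substitution
$(q,e,f,t,w)\to(q_\beta,e_\beta,f_\beta,t_\beta,w^\beta)$, and put
\begin{equation}\label{Gdef}
G(\la)=\cdots g_{\beta_3}\,g_{\beta_2}\,g_{\beta_1}\in U_0[[w]] .
\end{equation}
\end{dfn}

The product converges because $g_\beta\equiv1$ modulo $w^\beta$. On a weight
space of a highest weight module, almost all $e_\beta$ vanish and each series
\eqref{gdef} terminates. Hence $G(\la)$ acts there by a \emph{rational}
function of the $w_i$, equal to $1$ at the origin.

The following rank one identity is proved in Appendix A.

\begin{lem}\label{lem:rank1}
For $U_q(\slt)$ let
\[
F^+=\cdots\vp^2(\omega^\dagger)\vp(\omega^\dagger),\qquad
F^-=\cdots\vp^{-2}(\omega^{-1})\vp^{-1}(\omega^{-1}).
\]
Then $\widehat g\,F^+\Delta(g)^{-1}=F^-$.
\end{lem}

Both $F^\pm$ lie in $\cA\cap\cC$. They satisfy $F^\pm_{[0]}=1$,
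$\vp(F^+\omega^\dagger)=F^+$ and $\vp(F^-)=F^-\omega^{-1}$. Substituting
$\Delta(g)=(F^-)^{-1}\widehat gF^+$, we get
\begin{equation}\label{compat}
\vp\bigl(\Delta(g)\,\omega^\dagger\bigr)=\omega\,\Delta(g).
\end{equation}

\subsection{A uniqueness lemma}

\begin{lem}\label{lem:uniq}
Let $A,B$ be formal sums independent of $w$, with $A_{[0]}=B_{[0]}=1$ and with
degrees in $-Q_+$ and $Q_+$ respectively. Let $\cJ\subset U\otimes U$ be a
subspace graded by degree. Assume that $\cJ$ is stable under multiplication by
the $t_\mu\otimes1$ on both sides, and by the $A_{[\mu]},B_{[\mu]}$ on the
right. Let $m\in\Z$, and let $Z\in\cA$ satisfy
\[
ZA=p_1^m\,\vp(ZB),\qquad Z_{[-m\delta]}\in\cJ[[w]].
\]
Then $Z\in\cJ[[w]]$.
\end{lem}

\begin{proof}
Call $(\mu,\nu)$ bad if $Z_{\mu,\nu}\notin\cJ$, and suppose that bad pairs
exist. Fix the $\nu$ of a bad pair with $\ell(\nu)$ minimal. Only finitely many
$\mu$ are bad for this $\nu$, and each has $\mu':=\mu+m\delta\ne0$. The map
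$p_1^m\vp$ moves the component $(\mu,\nu)$ to $(\mu,\nu+\mu')$, multiplying it
by invertible elements of $U^0\otimes1$.

Suppose that the bad $\mu$ with the largest $\ell(\mu)$ has $\ell(\mu')>0$. The
$(\mu,\nu)$ component of $ZA$ is $Z_{\mu,\nu}$ modulo $\cJ$. That of the right
side involves only the $Z_{\,\cdot\,,\nu-\mu'}$, so it lies in $\cJ$. This is a
contradiction.

Otherwise take the bad $\mu$ with the smallest $\ell(\mu)$. It has
$\ell(\mu')<0$. The $(\mu,\nu)$ component of $ZB$ is $Z_{\mu,\nu}$ modulo
$\cJ$, so the $(\mu,\nu+\mu')$ component of the right side is not in $\cJ$.
That of $ZA$ involves only the $Z_{\,\cdot\,,\nu+\mu'}$, so it lies in $\cJ$.
This is again a contradiction.
\end{proof}

In particular, for $m=0$ a solution is determined by $Z_{[0]}$: apply the lemma
with $\cJ=0$ to the difference of two solutions.

\subsection{The difference equation}

By \eqref{twistor} we have $F=\vp(F\Omega^\dagger)$. The gauge transformation
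moves the factor $\Omega_>$ to the other side of this equation.

\begin{prop}\label{prop:diff}
The element $F^G\in\cA\cap\cC$ satisfies
\begin{equation}\label{diffeq}
F^G\,\Omega_>^{-1}=\vp\bigl(F^G\,\Omega_<^\dagger\,\Omega_\im^\dagger\bigr),
\qquad F^G_{[0]}=1 .
\end{equation}
\end{prop}

\begin{proof}
Let $F_j$ be the transform of $F$ by $g_{\beta_j}\cdots g_{\beta_1}$, and put
$B_j=(\Omega X_j^{-1})^\dagger$. The degrees of $\Delta(f_\beta^ke_\beta^k)$
lie in $-k\beta+Q_+$. Hence $\Delta(g_\beta)$ and $F_j$ belong to
$\cA\cap\cC$. We prove by induction that
\begin{equation}\label{ind}
F_jX_j^{-1}=\vp(F_jB_j),\qquad (F_j)_{[0]}=1 .
\end{equation}
The case $j=0$ follows from \eqref{twistor}.

For the step from $j-1$ to $j$, write $\beta=\beta_j$, $\omega=\omega_\beta$,
$g=g_\beta$ and $\Delta'=\Delta_{j-1}$. The elements $e_\beta,f_\beta,t_\beta$
generate a copy of $U_{q_\beta}(\slt)$ on which $\Delta'$ is the standard
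coproduct. So Lemma \ref{lem:rank1} and \eqref{compat} hold in this copy, with
$\Delta'$ in place of $\Delta$.

For $u$ in this copy we have
$\Delta_j(u)=\omega\Delta'(u)\omega^{-1}=\Delta'(u)^\ddagger$. By
\eqref{Lusztig} and \eqref{intertw} we also have
$\Omega X_j^{-1}\Delta_j(u)=\Delta(u)^\ddagger\,\Omega X_j^{-1}$. Applying
$\dagger$ gives $B_j\Delta'(u)=\Delta(u)B_j$. Since
$B_{j-1}=B_j\omega^\dagger$, we obtain
\begin{align*}
F_jX_j^{-1}&=\widehat g\,F_{j-1}X_{j-1}^{-1}\,\Delta'(g)^{-1}\omega^{-1}
=\widehat g\,\vp(F_{j-1}B_j\omega^\dagger)\,
\vp\bigl(\Delta'(g)\omega^\dagger\bigr)^{-1}\\
&=\vp\bigl(\widehat g\,F_{j-1}B_j\Delta'(g)^{-1}\bigr)=\vp(F_jB_j).
\end{align*}

It remains to find $(F_j)_{[0]}$. Put $\sigma=s_{i_1}\cdots s_{i_{j-1}}$. Let
$\psi(\mu)$ be the sum of the coefficients of the $\al_k$, $k\neq i_j$, in
$\sigma^{-1}\mu$. Then $\psi(\beta)=0$. Moreover $\psi>0$ on
$-\beta_1,\dots,-\beta_{j-1}$ and on all positive roots other than
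$\beta_1,\dots,\beta_j$. On sums whose degrees satisfy $\psi\ge0$, taking the
part $[Y]$ with $\psi=0$ is multiplicative. By \eqref{product},
$[X_{j-1}]=[B_j]=1$.

Apply Lemma \ref{lem:uniq} with
$\cJ=\bigoplus_{\psi(\mu)\ge0}U_\mu\otimes U$. It shows that the degrees of
$F_{j-1}$ satisfy $\psi\ge0$. The induction hypothesis then gives
$[F_{j-1}]=\vp([F_{j-1}]\,\omega^\dagger)$, so $[F_{j-1}]=F^+$ by uniqueness.
Next, the degrees of $\Delta(g)=X_{j-1}^{-1}\Delta'(g)X_{j-1}$ satisfy
$\psi\ge0$, and $[\Delta(g)]=\Delta'(g)$. Therefore
\[
[F_j]=\widehat g\,F^+\Delta'(g)^{-1}=F^-,
\]
and $(F_j)_{[0]}=1$. This proves \eqref{ind}.

As $j\to\infty$, each coefficient of $w^\nu$ in $F_j$ stabilizes. So does each
homogeneous part of $X_j^{-1}$ and of $B_j$. Hence \eqref{ind} tends to
\eqref{diffeq} componentwise.
\end{proof}

\section{Gau{\ss} decomposition}

\subsection{Elliptic currents and the main theorem}

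\begin{dfn}[Elliptic currents]
Let $P$ be one of the nomes $p^*,p,p_1,p_2$. We set
\begin{align*}
e_i(z;P)&=\sum_ne_{i,n}(P)z^{-n}
=\exp\Bigl(-\sum_{n>0}\frac{P^n}{1-P^n}\,b_{i,-n}z^n\Bigr)\,x_i^+(z),\\
f_i(z;P)&=\sum_nf_{i,n}(P)z^{-n}
=x_i^-(z)\,\exp\Bigl(\sum_{n>0}\frac{P^n}{1-P^n}\,b_{i,n}z^{-n}\Bigr).
\end{align*}
\end{dfn}

For untwisted $\g$, the currents $e_i(z;p^*)$ and $f_i(z;p)$ are those of
\cite[Section 3 and Appendix A]{JKOS}. Below, $1/(1-y)$ is expanded in $y$ or
in $y^{-1}$, whichever gives a power series in the $w_i$. Put
\[
F_\im=\exp\Bigl(\sum_{n>0}\frac{p_1^n}{1-p_1^n}H_n^\dagger\Bigr).
\]

\begin{thm}\label{thm:main}
Let $\g$ be any affine Lie algebra. There are $\cR_\pm\in\cA^-$ such that
\begin{gather}
F^G=\cR_-^{-1}\,F_\im\,\Omega_>,\qquad \cR^G=\cR_+\,\cK\,\cR_-,\label{Gauss}\\
\cK=q^T\exp\Bigl(\sum_{n>0}\frac{H_n}{1-p_2^n}\Bigr)
\exp\Bigl(-\sum_{n>0}\frac{p_1^nH_n^\dagger}{1-p_1^n}\Bigr),\label{K}
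\end{gather}
and the following hold.

{\rm(i)} All degrees $\mu$ of $\cR_\pm-1$ satisfy
$\pm\bar\mu\in\bar Q_+\setminus\{0\}$. Up to terms where $\pm\bar\mu$ has
height at least $2$,
\begin{align}
\cR_-&=1+\sum_{i\in\bar I}\sum_{n\in\Z}
\frac{(q_i-q_i^{-1})\,\gamma_1^n\gamma_2^{-n}}
{1-q_i^2w_i\,(t_i^2\otimes1)\,p_1^n}\;
f_{i,-n}(p_1)\otimes e_{i,n}(p_1)+\cdots,\label{Rminus}\\
\cR_+&=1+\sum_{i\in\bar I}\sum_{n\in\Z}
\frac{(q_i-q_i^{-1})\,\gamma_1^n\gamma_2^{-n}}
{1-q_i^{-2}w_i^{-1}(1\otimes t_i^{-2})\,p_2^n}\;
e_{i,-n}(p_2)\otimes f_{i,n}(p_2)+\cdots.\label{Rplus}
\end{align}

{\rm(ii)} Every homogeneous part of $\cR_-$ and of $\cR_+^{(21)}$ lies in the
$w$-adic closure of the algebra generated by the $w_i$, $U^0\otimes U^0$, the
$f_{i,n}(p_1)\otimes1$ and the $1\otimes e_{i,n}(p_1)$.
\end{thm}

Let $(\pi,V)$ be a finite dimensional $U$-module of type $1$. Put
$\pi_z(u)=z^n\pi(u)$ for $u\in U_{\mu+n\delta}$, $\mu\in\bar Q$. Let $\bar T$
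be the classical part of $T$, and adjoin to $U$ the $t_\nu$ for the weights
$\nu$ of $V$. The $L$ operator of $\Bq(\g)$ is\footnote{For $\slth$ we have
$\bar T-T=-c\otimes d-d\otimes c$. The opposite sign printed in
\cite[Section 2.1]{JKOS} belongs to the $R$ matrix of \cite{JKOS1}. In both
cases the role of this factor is to remove $d$.}
\[
L_V(z,\la)=(\pi_z\otimes\id)\bigl(q^{\bar T-T}\cR(\la)\bigr).
\]
Replacing $\cR(\la)$ by $\cR^G$, we get
\begin{equation}\label{LG}
L^G_V(z,\la)=G(\la)\,\pi(G)(\la+h)\;L_V(z,\la)\;
\pi(G)(\la)^{-1}\,G(\la+h^{(1)})^{-1}.
\end{equation}
Since $F^G$ satisfies \eqref{cocycle}, $\cR^G$ solves the dynamical
Yang--Baxter equation. Hence, for any two modules $V,W$,
\begin{align*}
&R^G_{VW}(z_1/z_2,\la+h)\,L_V^{G(1)}(z_1,\la)\,L_W^{G(2)}(z_2,\la+h^{(1)})\\
&\qquad=L_W^{G(2)}(z_2,\la)\,L_V^{G(1)}(z_1,\la+h^{(2)})\,R^G_{VW}(z_1/z_2,\la),
\end{align*}
where $R^G_{VW}$ is the image of $\cR^G$. Theorem \ref{thm:main} gives the
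Gau{\ss} decomposition of all these operators in terms of elliptic currents.

\subsection{Half currents}

We first prove \eqref{Gauss}, \eqref{K} and (i).

The degrees of $\Omega_>$, $\Omega_<^\dagger$ and $\Omega^\dagger_\im$ satisfy
$\bar\mu\in-\bar Q_+$. By Lemma \ref{lem:uniq} and \eqref{diffeq}, so do those
of $F^G$. The part of $F^G$ with $\bar\mu=0$ solves
$Z=\vp(Z\Omega_\im^\dagger)$, $Z_{[0]}=1$. So does $F_\im$, because the
$H_n^\dagger$ commute and $\vp(H_n^\dagger)=p_1^nH_n^\dagger$. Hence this part
is $F_\im$. Define $N\in\cA^-$ and $N'\in\cC$ by
\begin{equation}\label{NN}
F^G=N\,F_\im\,\Omega_>=N'\,F_\im\,(\Omega_<^\dagger)^{-1}.
\end{equation}
The degrees of $N-1$ and $N'-1$ satisfy $\bar\mu\in-\bar Q_+\setminus\{0\}$.
Equation \eqref{diffeq} becomes
\begin{equation}\label{NphiN}
N=\vp(N').
\end{equation}
Set $\cR_-=N^{-1}$ and $\cR_+=N'^{(21)}$. Since
$q^T\Omega_<=(\Omega_<^\dagger)^{(21)}q^T$, we find
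\[
\cR^G=(F^G\Omega_<^\dagger)^{(21)}\,q^T\Omega_\im\,(F^G\Omega_>^{-1})^{-1}
=\cR_+\cdot q^TF_\im^\ddagger\,\Omega_\im\,F_\im^{-1}\cdot\cR_- .
\]
The middle factor is \eqref{K}.

Let $Y_{(i)}$ denote the part of $Y$ with $\bar\mu=-\al_i$. By \eqref{rootDr},
\[
(\Omega_>)_{(i)}+(\Omega_<^\dagger)_{(i)}
=(q_i-q_i^{-1})\sum_{n\in\Z}\gamma_1^n\gamma_2^{-n}\,x^-_{i,-n}\otimes x^+_{i,n}.
\]
The sum is the constant term in $z$ of
$x_i^-(\gamma_1z)\otimes x_i^+(\gamma_2z)$. From \eqref{Drinfeld} we get
\begin{align*}
F_\im\bigl(x_i^-(\gamma_1z)\otimes1\bigr)F_\im^{-1}
&=x_i^-(\gamma_1z)\otimes
\exp\Bigl(-\sum_{n>0}\frac{p_1^n}{1-p_1^n}b_{i,-n}(\gamma_2z)^n\Bigr),\\
F_\im\bigl(1\otimes x_i^+(\gamma_2z)\bigr)F_\im^{-1}
&=\exp\Bigl(\sum_{n>0}\frac{p_1^n}{1-p_1^n}b_{i,n}(\gamma_1z)^{-n}\Bigr)
\otimes x_i^+(\gamma_2z).
\end{align*}
The product of the right sides is
$f_i(\gamma_1z;p_1)\otimes e_i(\gamma_2z;p_1)$. Thus \eqref{NN} gives
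\[
N'_{(i)}-N_{(i)}=(q_i-q_i^{-1})\sum_{n\in\Z}\gamma_1^n\gamma_2^{-n}\,
f_{i,-n}(p_1)\otimes e_{i,n}(p_1).
\]
In degree $-\al_i-n\delta$, the map $\vp^{-1}$ is left multiplication by
$y=q_i^2w_i(t_i^2\otimes1)p_1^n$. By \eqref{NphiN}, the parts of $N$ and $N'$
in this degree are the $n$-th term of the right side multiplied by $-1/(1-y)$
and $1/(1-y^{-1})$ respectively. The first gives \eqref{Rminus}. The second
gives \eqref{Rplus} after the flip and the change $n\to-n$.

\subsection{Higher components}

We now prove (ii). The currents will be characterized as the constants of a
family of derivations.

\begin{lem}\label{lem:b}
Let $b=b_{i,\pm n}$, and let $\Xi$ be $\Omega_>$ or $(\Omega_<^\dagger)^{-1}$.
Then $\Xi\,\Delta(b)=\Delta_\infty(b)\,\Xi$.
\end{lem}

\begin{proof}
By \eqref{intertw},
\[
\Omega_\im\Omega_>\,\Delta(b)\,\Omega_>^{-1}\Omega_\im^{-1}
=\Omega_<^{-1}\Delta(b)^\ddagger\,\Omega_< .
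\]
By \eqref{copb}, the degrees on the left have $\bar\mu\in-\bar Q_+$ and those
on the right have $\bar\mu\in\bar Q_+$. So each side equals its part with
$\bar\mu=0$. This means that $\Omega_>\Delta(b)\Omega_>^{-1}=\Delta_\infty(b)$
and $\Omega_<^{-1}\Delta(b)^\ddagger\Omega_<=\Delta_\infty(b)^\ddagger$. Apply
$\dagger$ to the second relation.
\end{proof}

The coefficients of both $\Xi$ lie in $U_D^-\otimes U_D^+$. Apply Lemma
\ref{lem:uniq} with $\cJ=\widehat U_D^-\otimes\widehat U_D^+$. It shows that
the coefficients of $F^G$, and hence those of $N$ and $N'$, lie in $\cJ$.

Fix $n>0$ and $i\in I_n$, and put $\epsilon=p_1^n/(1-p_1^n)$. Define
derivations $\nabla^+$ of the second tensor component and $\nabla^-$ of the
first one. They vanish on $U^0$ and on the $w_j$, and for $k>0$
\[
\nabla^\pm b_{j,\mp k}=\delta_{ij}\delta_{kn},\qquad
\nabla^\pm x_j^\pm(z)=\pm\delta_{ij}\,\epsilon\,z^{\pm n}x_j^\pm(z).
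\]
They exist, because by \eqref{Drinfeld} $\nabla^\pm$ is a combination of
$\partial/\partial b_{i,\mp n}$ and $\ad b^i_{\pm n}$ with central
coefficients. On $U_D^\pm$ we have
$\nabla^\pm=\epsilon\gamma^{\pm n}\ad b^i_{\pm n}$. Moreover
\[
\nabla^+F_\im=\epsilon\gamma_1^{-n}\gamma_2^nF_\im\,(b^i_n\otimes1),\qquad
\nabla^-F_\im=\epsilon\gamma_1^{-n}\gamma_2^nF_\im\,(1\otimes b^i_{-n}).
\]
With Lemma \ref{lem:b} this gives
$\nabla^\pm(F_\im\Xi)=F_\im\,\Xi\,W^\pm$ for both choices of $\Xi$, where
\[
W^+=\epsilon\gamma_2^n\bigl(\gamma_1^{-n}\Delta b^i_n-1\otimes b^i_n\bigr),\qquad
W^-=\epsilon\gamma_1^{-n}\bigl(\gamma_2^n\Delta b^i_{-n}-b^i_{-n}\otimes1\bigr).
\]
By \eqref{NN}, the element $Z^\pm=\nabla^\pm F^G-F^GW^\pm\in\cA$ satisfies
\[
Z^\pm=(\nabla^\pm N)\,F_\im\,\Omega_>
=(\nabla^\pm N')\,F_\im\,(\Omega_<^\dagger)^{-1}.
\]

The derivation $\nabla^+$ preserves the degree, and $\nabla^-$ lowers it by
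$n\delta$. Hence $\nabla^\pm\vp=p_1^m\vp\nabla^\pm$, with $m=0$ for $\nabla^+$
and $m=n$ for $\nabla^-$. Using \eqref{NphiN} we find
\[
Z^\pm\Omega_>^{-1}
=p_1^m\,\vp\bigl(Z^\pm\Omega_<^\dagger\Omega_\im^\dagger\bigr).
\]
The element $Z^\pm$ has no part with $\bar\mu=0$. Lemma \ref{lem:uniq}, now
with the zero subspace, gives $Z^\pm=0$. So all the $\nabla^\pm$ kill every
homogeneous part of $N^{-1}$ and $N'$.

They also kill $f_j(z;p_1)\otimes1$ and $1\otimes e_j(z;p_1)$. Modulo the $w_j$
they reduce to the partial derivatives in the $b$'s. Suppose that
$Y\in(\widehat U_D^-\otimes\widehat U_D^+)[[w]]$ is killed by all of them. Then
its coefficients of lowest order in $w$ lie in $U_D^-\otimes U_D^+$. Write
these coefficients as polynomials in the $x^\pm_{j,k}$ over $U^0\otimes U^0$,
and replace $x^-_{j,k},x^+_{j,k}$ by $f_{j,k}(p_1),e_{j,k}(p_1)$. Subtracting
the result from $Y$ leaves an element of higher order which is again killed by
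all $\nabla^\pm$. Iteration proves (ii). This completes the proof of Theorem
\ref{thm:main}.\qed

\subsection{Uniqueness of the gauge transformation}

\begin{prop}\label{prop:unique}
Let $G'\in U_0[[w]]$ have constant term $1$. Then $\cR^{G'}=\cR^G$ if and only
if $G'(\la)=\phi(\la+h)\,\phi(\la)^{-1}\,G(\la)$ for a scalar power series
$\phi$ with constant term $1$.
\end{prop}

\begin{proof}
For $Y=\phi(\la+h)/\phi(\la)$ we have
$\widehat Y=\phi(\la+h^{(1)}+h^{(2)})/\phi(\la)$. This element is symmetric and
commutes with $\cR^G$, which proves sufficiency.

Conversely, let $Y=G'G^{-1}=1+w^\nu y+\cdots$ with $\ell(\nu)$ minimal. Compare
the coefficients of $w^\nu$ in $\widehat Y^{(21)}\cR^G=\cR^G\widehat Y$:
\[
(1\otimes y+y\otimes t_\nu^2)\,q^T\Omega
=q^T\Omega\,(y\otimes1+t_\nu^2\otimes y).
\]
The part of degree $0$ gives $y\otimes(t_\nu^2-1)=(t_\nu^2-1)\otimes y$. So
$y=a(t_\nu^2-1)$ for a scalar $a$. The factor given by $\phi=1-aw^\nu$ removes
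this term, and we continue inductively.
\end{proof}

\section{The case of $\slth$}

For $\slth$, the facts of Section \ref{sec:prev}, and hence our results, also
hold for complex $q$ with $0<|q|<1$. We drop the index $i=1$ and use the
variables of \cite{JKOS}:
\[
t_1=q^h,\qquad w=w_1=q^{2s},\qquad p^*=q^{2r^*},\qquad p=q^{2r},\qquad
r=r^*+c,\qquad z=q^{2u}.
\]
Here $\beta_{n+1}=\al_1+n\delta$, and \eqref{Gdef} reads
\begin{equation}\label{Gsl2}
G(\la)=\prod_{n\ge0}^{\curvearrowleft}\ \sum_{k\ge0}
\frac{q^{k(k-1)/2}(q-q^{-1})^k\,(q^{2s+h+nc}p^{*n})^k}
{[k]!\,(q^{2(s+h+1)}p^n;q^2)_k}\,(x^-_{-n})^k(x^+_n)^k ,
\end{equation}
with $n$ increasing to the left.

\subsection{Identification of the two $L$ operators}

Let $V=\C v_+\oplus\C v_-$ be the spin $1/2$ module of
\cite[Appendix C]{JKOS}:
\[
\pi_z(x_n^+)=z^nE_{+-},\qquad\pi_z(x_n^-)=z^nE_{-+},\qquad
\pi_z(b_n)=\frac{z^n}{n}\diag(1-q^{-2n},\,1-q^{2n}).
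\]
We write $L(z,\la)=L_V(z,\la)$. With
$\{a\}=\prod_{j,k\ge0}(1-ap^jq^{4k})$, put
\[
\eta_\pm(p)=\frac{(pq^{\pm2};p)_\infty}{(p;p)_\infty},\qquad
\chi(p)=\frac{\{pq^2\}^2}{\{p\}\{pq^4\}},\qquad
\xi(p)=\frac{\{p\}^2}{\{pq^2\}\{pq^{-2}\}}=\frac1{\chi(p)\eta_-(p)} .
\]
The theta function of \cite{JKOS} has
$\theta(1)=-q^{1/r}(q-q^{-1})\eta_+(p)\eta_-(p)$, and $\theta^*(1)$ is obtained
by $r\to r^*$.

Let us recall the operator of \cite[Section 4.2]{JKOS}. The current $k(z)$ is
given by $k(q^rz)=e^{A_-(z)}e^{A_+(z)}$, where
\[
A_+(z)=\sum_{n>0}\frac{b_n\,z^{-n}}{(q^n+q^{-n})(1-p^n)},\qquad
A_-(z)=-\sum_{n>0}\frac{b_{-n}\,(p^*q^cz)^n}{(q^n+q^{-n})(1-p^{*n})}.
\]
Put
\[
\mathbf e(z)=\sum_{n\in\Z}e_n(p^*)\frac{(q^cz)^{-n}}{1-q^{2s}p^{*n}},\qquad
\mathbf f(z)=\sum_{n\in\Z}f_n(p)\frac{z^{-n}}{1-q^{-2(s+h-1)}p^n}.
\]
The half currents are
\begin{gather*}
e^+=a^*\theta^*(1)\,\mathbf e(z)\,(q^cz)^{-s/r^*},\qquad
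f^+=-a\,\theta(1)\,\mathbf f(z)\,z^{(s+h-1)/r},\\
k_1^+=k(q^{r-1}z)\,(q^{r-1}z)^{\varepsilon_+},\qquad
k_2^+=k(q^{r+1}z)^{-1}(q^{r+1}z)^{\varepsilon_-},\\
\varepsilon_\pm=\frac{1\pm2(s+h)}{4r}-\frac{1\pm2s}{4r^*},
\end{gather*}
and
\[
L^+(u,s)=\begin{pmatrix}1&f^+\\0&1\end{pmatrix}
\begin{pmatrix}k_1^+&0\\0&k_2^+\end{pmatrix}
\begin{pmatrix}1&0\\e^+&1\end{pmatrix}.
\]
The constants $a,a^*$ are subject to
\begin{equation}\label{aa}
a\,a^*\theta^*(1)\,\kappa=q-q^{-1},\qquad
\kappa=q^{\frac1{2r}-\frac1{2r^*}}\,\frac{\xi(p^*)}{\xi(p)} .
\end{equation}

\Remark In \cite{JKOS}, $\kappa$ is the constant in the relation
$H^\pm=\kappa KK$ between total currents, and its printed value is
$\xi(p^*)/\xi(p)$. The power of $q$ in \eqref{aa} has to be included. Indeed,
in the notation of that paper, $K(u)=k(z)e^Qz^{\Lambda(P)}$ with
$\Lambda(P)-\Lambda(P-1)=\frac1{2r}-\frac1{2r^*}$. Collecting the two factors
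$e^Q$ in $K(u+\frac12)K(u-\frac12)$ therefore produces
$q^{-\frac1{2r}+\frac1{2r^*}}$.

\begin{thm}\label{thm:sl2}
Define a constant $y$ by
$-a\theta(1)=y^{-2}q^{1/2r}(q-q^{-1})\eta_+(p)/\chi(p)$. Set
$m(s)=y^h\,q^{cs^2/4r^*}$ and
\[
D(s,r)=\diag\left(\frac{(q^{-1}z)^{(1+2s)/4r}}{\chi(q^{2r})},\
\frac{(q^{2s-2};q^{2r})_\infty}{(q^{2s};q^{2r})_\infty}\,(qz)^{(1-2s)/4r}\right).
\]
Then, with $G(\la)$ given by \eqref{Gsl2},
\[
L^+(u,s)=m(s)\,G(\la)\,D(s+h,r)\;L(z,\la)\;
D(s,r^*)^{-1}\,G(\la+h^{(1)})^{-1}\,m(s+h^{(1)})^{-1}.
\]
\end{thm}

The fractional powers are common prefactors of corresponding entries on the two
sides. Apart from them, this is an identity of power series in $w_0=p^*/w$ and
$w_1=w$.

\begin{proof}
We evaluate Theorem \ref{thm:main} in $V$. There $\gamma_1=1$, $p_1=p^*$ and
$p_2=p$, and the omitted terms in \eqref{Rminus}, \eqref{Rplus} vanish. The
definition of the currents gives
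\[
\pi_z(e_n(P))=\eta_+(P)z^nE_{+-},\qquad \pi_z(f_n(P))=\eta_-(P)z^nE_{-+}.
\]
Moving $q^{-d\otimes c}$ through $\cR_+$ cancels the factor $\gamma_2^{-n}$ in
\eqref{Rplus}. The diagonal entries of the image of $q^{\bar T-T}\cK$ are
\[
K_1=q^{h/2}e^{A_+(z/q)}e^{A_-(z/q)},\qquad
K_2=q^{-h/2}e^{-A_+(qz)}e^{-A_-(qz)}=q^{-h/2}k(q^{r+1}z)^{-1}.
\]
By \eqref{Drinfeld},
\[
[A_+(z),A_-(z)]=\sum_{n>0}\frac1n\,\frac{1-q^{2n}}{1+q^{2n}}
\Bigl(\frac{p^n}{1-p^n}-\frac{p^{*n}}{1-p^{*n}}\Bigr)
=\log\frac{\chi(p)}{\chi(p^*)} .
\]
So $K_1=q^{h/2}k(q^{r-1}z)\,\chi(p)/\chi(p^*)$. We arrive at
\begin{equation}\label{LGsl2}
L^G_V=\begin{pmatrix}1&(q-q^{-1})\eta_+(p)\,\mathbf f(z)\\0&1\end{pmatrix}
\begin{pmatrix}K_1&0\\0&K_2\end{pmatrix}
\begin{pmatrix}1&0\\(q-q^{-1})\eta_-(p^*)\,\mathbf e(z)&1\end{pmatrix}.
\end{equation}

The $n$-th factor of \eqref{Gsl2} acts on $V$ as
$\diag\bigl(1,(1-q^{-2}wp^{*n})/(1-wp^{*n})\bigr)$. Hence the ratio of infinite
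products in $D$ accounts for the two factors $\pi(G)$ in \eqref{LG}. Let $D_0$
be $D$ without this ratio, and put
\[
M=m(s)\,D_0(s+h,r),\qquad M'=m(s+h^{(1)})\,D_0(s,r^*).
\]
We must show that $L^+=ML_V^GM'^{-1}$, and we compare the three Gau{\ss}
factors.

The diagonal entries of $M\diag(K_1,K_2)M'^{-1}$ are
\[
k(q^{r\mp1}z)^{\pm1}\,(q^{\mp1}z)^{\varepsilon_\pm}\,
q^{\pm h/2-c(1\pm2s)/4r^*}.
\]
The last exponent equals $r\varepsilon_\pm$, so these are $k_1^+$ and $k_2^+$.

Conjugation by $M$ turns the upper right entry of the first factor into
\[
(q-q^{-1})\,\eta_+(p)\,\chi(p)^{-1}\,y^{-2}q^{1/2r}\;
\mathbf f(z)\,z^{(s+h-1)/r}.
\]
This is $f^+$ by the choice of $y$.

Conjugation by $M'$ turns the lower left entry of the third factor into
\[
(q-q^{-1})\,\eta_-(p^*)\,\chi(p^*)\,y^2q^{1/2r^*}\;
\mathbf e(z)\,(q^cz)^{-s/r^*}.
\]
The definition of $y$ and the value of $\theta(1)$ give
$y^2=q^{-1/2r}\xi(p)/a$. So the constant in front of $\mathbf e(z)$ is
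$(q-q^{-1})/(a\kappa)$. By \eqref{aa} it equals $a^*\theta^*(1)$, and the entry
is $e^+$.
\end{proof}

\Remark A base change by functions of the Cartan generators alone would not
suffice. At $w_0=0$, the coefficient of $z^0$ in the entry $L_{--}(z,\la)$ is
\[
q^{-h/2}\bigl(1-q^{-1}(q-q^{-1})^2\,w\,q^hx_0^+x_0^-+O(w^2)\bigr),
\]
whereas the corresponding term of $k_2^+$ contains no root vectors.

\subsection{Convergence}

\begin{prop}\label{prop:conv}
Let $v$ be a weight vector of a highest weight module of $U_q(\slth)$, and let
$v^*$ be a linear form supported on one weight space. Then the entries of
$\langle v^*,L(z,\la)v\rangle$ are convergent power series near $w_0=w_1=0$.
\end{prop}

\begin{proof}
The dependence on $z$ is by a monomial, so let $z=1$. On each weight space
$G(\la)$ is rational and invertible at the origin. It therefore suffices to
treat \eqref{LGsl2}. We consider $\mathbf fK_2\mathbf e$. The other terms are
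handled in the same way with fewer variables.

In $\Phi=\langle v^*,f(z_1;p)K_2\,e(z_2;p^*)v\rangle$, move the exponentials of
the $b_{-n}$ to the left and those of the $b_n$ to the right ($n>0$). By
\eqref{Drinfeld}, each move produces a factor $\exp\sum_{n>0}c_n(p)\zeta^n$.
Here $\zeta$ is one of $p$, $p/z_1$, $z_2$, $z_2/z_1$, and the $c_n$ are
holomorphic with $|c_n|\le C^n$ for small $p$.

What remains is a finite combination of matrix elements of $x^-(z_1)x^+(z_2)$.
Its coefficients are Laurent polynomials in $z_1,z_2$, regular at $p=0$. Each
such matrix element becomes a Laurent polynomial when multiplied by
$(z_1-q^cz_2)(z_1-q^{-c}z_2)$, since this factor kills the commutator of the
two currents. So for small $\varrho>0$, $\Phi$ converges near
$|z_1|=\varrho$, $|z_2|=\varrho^2$ when $|p|<\varrho^3$.

The matrix element of $\mathbf fK_2\mathbf e$ is the average over this torus of
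$\Phi$ times
\[
\sum_{n\in\Z}\frac{z_1^n}{1-C'w^{-1}p^n}\cdot
\sum_{n\in\Z}\frac{(q^{-c}z_2)^n}{1-wp^{*n}},
\]
where $C'\neq0$ depends on the weight of $v$. Both sums are holomorphic near
$w_0=w_1=0$, uniformly on the torus.
\end{proof}

\section{Discussions}

\subsection{Vertex operators}

Let $\Phi_V(z)$ be a type I vertex operator of $U$. Its counterpart for
$\Bq(\g)$ is $F(\la)\circ\Phi_V(z)$, and the problem of evaluating this
composition was raised in \cite[Section 1.2]{JKOS}. The gauge transformation
replaces it by $F^G\circ\Phi_V(z)$. By \eqref{Gauss}, all terms of $F^G-F_\im$
raise the weight in $V$. Hence the component along the lowest weight space of
$V$ is that of $F_\im\circ\Phi_V(z)$. In the new gauge, this component differs
from the trigonometric one only by an exponential of bosons.

\subsection{Comparison with other works}\label{sec:compare}

The series \eqref{gdef} is, in another normalization, the rank one dynamical
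Weyl group operator of \cite{TV,EV}. Lemma \ref{lem:rank1} is a form of the
relation between this operator and the fusion matrix found in \cite{EV}. The
inductive step of Proposition \ref{prop:diff} parallels the wall-crossing of
$q$-KZ operators of Okounkov and Smirnov \cite{OS}, which Zhu \cite{Zhu}
extended to quantum loop groups of shuffle type. Those works use finite
products to construct difference equations. What we add is the limit along a
half-infinite word at arbitrary level, and the identification of this limit
with the elliptic currents.

At $w_i=0$, the factorization of $F^G$ in \eqref{Gauss} involves only the twist
$\Omega_>$ of \cite{KT2}. The factor $F_\im$ is the analogue, in our
conventions, of the twistor in \cite[Appendix B]{JKOS}. The factor $\cR_-$
plays the role of the twist of Enriquez and Felder \cite{EF}, who treated
$\slt$ with a different central extension.

\subsection{Further issues}

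\begin{enumerate}
\item Equations \eqref{NN} and \eqref{NphiN} determine all components of
$\cR_\pm$ by induction on the height of $\bar\mu$. We have given closed
formulas only for height one. We have not compared the higher components with
the multiple integrals of \cite{KK1,KK2}.
\item For general $\g$ our identities hold as formal power series. It would be
useful to extend Proposition \ref{prop:conv} to all types.
\item We have not treated the elliptic algebras of vertex type, whose twistor
involves a diagram automorphism.
\end{enumerate}

\appendix
\section{The rank one identity}

We prove Lemma \ref{lem:rank1}. Here $U=U_q(\slt)$, $t=q^h$, and
$\vp(u\otimes v)=w^kt^kut^k\otimes v$ for $u$ of weight $k\al$.

\paragraph{Reduction to $\C^2$.}
The assignment $q\mapsto q^{-1}$, $e\mapsto ft$, $f\mapsto t^{-1}e$,
$t\mapsto t$, $w\mapsto w$ defines an automorphism $\iota$ over $\C$ which
commutes with $\Delta$. Inverting $q$ in \eqref{omega} gives $\omega^{-1}$, and
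$(f\otimes e)^\dagger=et^{-1}\otimes tf$. Hence $\iota\otimes\iota$ sends
$\omega^\dagger$ to $\omega^{-1}$. It also exchanges $\vp$ and $\vp^{-1}$, so
it sends $F^+$ to $F^-$. Thus $F^-$ satisfies \eqref{cocycle}, and so does
$\widehat gF^+\Delta(g)^{-1}$.

Suppose that two solutions of \eqref{cocycle} agree when the first component is
evaluated in $V$, and also when it is evaluated in $V'$. Solving
\eqref{cocycle} for $(\Delta\otimes\id)F$ shows that they agree for
$V\otimes V'$. The tensor powers of $\C^2$ separate the elements of $U$. It
therefore suffices to check $\widehat gF^+=F^-\Delta(g)$ with the first
component in $\C^2$.

\paragraph{The computation.}
Put $\varkappa=(q-q^{-1})w/(1-w)$ and $\zeta=(1-q^{-2}w)/(1-w)$. The identity
to be shown is
\begin{equation}\label{2by2}
\begin{pmatrix}g(q^2w)&0\\0&\zeta\,g(q^{-2}w)\end{pmatrix}
\begin{pmatrix}1&\varkappa\,q\,tf\\0&1\end{pmatrix}
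=\begin{pmatrix}1&0\\-\varkappa\,e&1\end{pmatrix}\Delta(g).
\end{equation}
Write $g=\sum_kc_k(w,t)f^ke^k$. By \eqref{gdef},
\begin{gather}
c_k(q^2w,t)=q^kc_k(w,qt),\label{c1}\\
[k]\,(1-q^{2k}wt^2)\,c_k(w,t)=(q-q^{-1})\,q^{k-1}wt\,c_{k-1}(w,t).\label{c2}
\end{gather}
On $\C^2\otimes U$ we have $\Delta t=\diag(qt,q^{-1}t)$ and
\[
\Delta(f^ke^k)=\begin{pmatrix}
q^kf^ke^k&[k]f^ke^{k-1}\\
q[k]t^{-1}f^{k-1}e^k&q^{-k}f^ke^k+q^{1-k}[k]^2t^{-1}f^{k-1}e^{k-1}
\end{pmatrix}.
\]
We also use
\[
f^ke^kf=f^{k+1}e^k+[k][h+k+1]f^ke^{k-1},\qquad
ef^k=f^ke+[k][h+k-1]f^{k-1}.
\]

The $(+,+)$ entry of \eqref{2by2} is \eqref{c1}.

In the $(+,-)$ entry put $d_k=c_k(q^2w,t)$. The coefficient of $f^ke^{k-1}$
reads
\[
q^{-k}[k]\,d_k=\varkappa\,qt\,\bigl(d_{k-1}+[k][h+k+1]\,d_k\bigr).
\]
This is \eqref{c2} at $(q^2w,t)$.

In the $(-,+)$ entry put $d_k=c_k(q^2w,q^{-2}t)$. The coefficient of
$f^{k-1}e^k$ reads
\[
q^{1-k}[k]\,t^{-1}d_k=\varkappa\,\bigl(d_{k-1}+[k][h+k-1]\,d_k\bigr).
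\]
This is \eqref{c2} at $(q^2w,q^{-2}t)$.

In the $(-,-)$ entry put $d_k=c_k(w,q^{-1}t)$. The coefficient of $f^ke^k$ on
the right is
\[
(q^{-k}-\varkappa[k])\,d_k
+[k+1]^2\bigl(q^{-k}t^{-1}-\varkappa[h+k]\bigr)\,d_{k+1}.
\]
The last bracket equals $q^{-k}t^{-1}(1-q^{2k}wt^2)/(1-w)$. By \eqref{c2} at
$(w,q^{-1}t)$, the whole expression is
\[
\frac{q^{-k}-wq^k+w(q^k-q^{-k-2})}{1-w}\,d_k
=\zeta\,q^{-k}d_k=\zeta\,c_k(q^{-2}w,t).
\]
This agrees with the left side, and the lemma is proved.\qed

\begin{thebibliography}{99}

\bibitem{Fron} C.~Fr{\o}nsdal.
Quasi-Hopf deformations of quantum groups.
{\em Lett. Math. Phys.}, 40:117--134, 1997.

\bibitem{JKOS1} M.~Jimbo, H.~Konno, S.~Odake, and J.~Shiraishi.
Quasi-Hopf twistors for elliptic quantum groups.
{\em Transform. Groups}, 4:303--327, 1999.

\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, and Ph.~Roche.
Universal solutions of quantum dynamical Yang--Baxter equations.
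{\em Lett. Math. Phys.}, 44:201--214, 1998.

\bibitem{Konno} H.~Konno.
An elliptic algebra $U_{q,p}(\slth)$ and the fusion RSOS model.
{\em Comm. Math. Phys.}, 195:373--403, 1998.

\bibitem{JKOS} M.~Jimbo, H.~Konno, S.~Odake, and J.~Shiraishi.
Elliptic algebra $U_{q,p}(\slth)$: Drinfeld currents and vertex operators.
{\em Comm. Math. Phys.}, 199:605--647, 1999. math.QA/9802002.

\bibitem{KK1} T.~Kojima and H.~Konno.
The elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_N)$ and the Drinfeld
realization of the elliptic quantum group $\Bq(\widehat{\mathfrak{sl}}_N)$.
math/0210383.

\bibitem{KK2} T.~Kojima and H.~Konno.
The Drinfeld realization of the elliptic quantum group $\Bq(A_2^{(2)})$.
math/0401055.

\bibitem{Konno18} H.~Konno.
Elliptic quantum groups $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and
$E_{q,p}(\widehat{\mathfrak{gl}}_N)$.
{\em Adv. Stud. Pure Math.}, 76:347--417, 2018.

\bibitem{KO} H.~Konno and K.~Oshima.
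Elliptic quantum group $U_{q,p}(B_N^{(1)})$ and vertex operators.
arXiv:1407.3601.

\bibitem{TV} V.~Tarasov and A.~Varchenko.
Difference equations compatible with trigonometric KZ differential equations.
{\em Int. Math. Res. Not.}, no.~15:801--829, 2000.

\bibitem{EV} P.~Etingof and A.~Varchenko.
Dynamical Weyl groups and applications.
{\em Adv. Math.}, 167:74--127, 2002.

\bibitem{KT2} S.~Khoroshkin and V.~Tolstoy.
Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan--Weyl
realizations for quantum affine algebras. hep-th/9404036.

\bibitem{Beck} J.~Beck.
Braid group action and quantum affine algebras.
{\em Comm. Math. Phys.}, 165:555--568, 1994.

\bibitem{Da2} I.~Damiani.
The $R$-matrix for (twisted) affine quantum algebras. arXiv:1111.4085.

\bibitem{Lus} G.~Lusztig.
{\em Introduction to Quantum Groups}. Birkh\"auser, 1993.

\bibitem{Da3} I.~Damiani.
From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine
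quantum algebras: injectivity.
{\em Publ. RIMS Kyoto Univ.}, 51:131--171, 2015.

\bibitem{KT1} V.~Tolstoy and S.~Khoroshkin.
The universal $R$-matrix for quantum untwisted affine Lie algebras.
{\em Funct. Anal. Appl.}, 26:69--71, 1992.

\bibitem{Da1} I.~Damiani.
La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu.
{\em Ann. Sci. \'Ecole Norm. Sup.}, 31:493--523, 1998.

\bibitem{OS} A.~Okounkov and A.~Smirnov.
Quantum difference equation for Nakajima varieties. arXiv:1602.09007.

\bibitem{Zhu} T.~Zhu.
Quantum dynamical Weyl groups from quantum loop groups of arbitrary shuffle
type. arXiv:2606.14262.

\bibitem{EF} B.~Enriquez and G.~Felder.
Elliptic quantum groups $E_{\tau,\eta}(\slt)$ and quasi-Hopf algebras.
{\em Comm. Math. Phys.}, 195:651--689, 1998.

\end{thebibliography}
\end{document}
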